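\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathbf{X}}
\title{Direct summands of strongly Gorenstein\\
projective, injective, and flat modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\large\bf Abstract.}
We give a short, self-contained proof of the theorem of Bennis and
Mahdou that the Gorenstein projective (resp., injective) modules are
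the direct summands of the strongly Gorenstein projective (resp.,
injective) ones. Two split exact sequences yield a complete resolution
of a summand, in both cases at once. Closure under extensions, the
horseshoe lemma, and Eilenberg's swindle are not needed. The flat part
of the theorem is also proved.

\section{Introduction}

In what follows, $R$ is an associative ring with $1$, not necessarily
commutative, and modules are left $R$-modules unless we say otherwise.
We write $\Ext$ for $\Ext^1_R$.

The modules of G-dimension zero of Auslander and Bridger \cite{AB} led
Enochs, Jenda, and Torrecillas \cite{EJ,EJT} to three classes of
modules, each described by doubly infinite complexes.

\begin{defns}[see \cite{H}]
Consider an exact complex
\[
\X=\ \cdots\longrightarrow X_{-1}\xrightarrow{d_{-1}}X_0
\xrightarrow{\ d_0\ }X_1\longrightarrow\cdots .
\]
\begin{enumerate}
\item $\X$ is a \emph{complete projective resolution} if its terms are
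projective and $\Hom(\X,V)$ is exact for each projective module $V$.
\item $\X$ is a \emph{complete injective resolution} if its terms are
injective and $\Hom(V,\X)$ is exact for each injective module $V$.
\item $\X$ is a \emph{complete flat resolution} if its terms are flat
and $I\otimes_R\X$ is exact for each injective right module $I$.
\end{enumerate}
A module isomorphic to $\Ker d_0$ is then called \emph{Gorenstein
projective}, \emph{injective}, or \emph{flat}, respectively.
\end{defns}

Bennis and Mahdou add the word \emph{strongly} when $\X$ can be chosen
\emph{constant}, that is, with $X_n$ and $d_n$ independent of $n$. Their
main result \cite[Theorems 2.7 and 3.5]{BM} is the following (see
Theorems \ref{thm:main} and \ref{thm:flat} below).

\begin{main}
The Gorenstein projective (resp., injective) modules are exactly the
direct summands of the strongly Gorenstein projective (resp.,
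injective) modules.

Each Gorenstein flat module occurs as a direct summand of some strongly
Gorenstein flat module.
\end{main}

To realize a Gorenstein module as such a summand, one adds up the
shifts of a complete resolution. We keep this argument from \cite{BM}.
The work lies in the converse, which \cite{BM} quotes from Holm
\cite[Theorem 2.5]{H}. Holm shows that the Gorenstein projective
modules are closed under extensions, kernels of epimorphisms, and
infinite direct sums, and then applies Eilenberg's swindle. Versions for
abelian categories, based on constructions of proper resolutions, are
due to Sather-Wagstaff, Sharif, and White
\cite[Proposition 4.11]{SSW} and to Huang \cite[Theorem 4.6]{Hu}.

The shortest earlier argument that we know follows Auslander and Reiten
\cite[Proposition 5.1]{AR}; see Chen \cite[Section 2.1]{C}. It has two
stages. An inductive horseshoe construction first shows that an
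extension of Gorenstein projective modules is Gorenstein projective.
Next, let $N=M\oplus M'$ be Gorenstein projective, embedded in a
projective module $W$ with $W/N$ Gorenstein projective. Then
$W/M\oplus M$ is an extension of $W/N$ by $N$. By the first stage,
$W/M$ is again a summand of a Gorenstein projective module, and a second
induction can begin.

Our proof keeps the second induction and removes the whole first stage.
\emph{We complement $W/M$ by $W/M'$ instead of $M$.} The resulting
extension splits:
\[
W/M\oplus W/M'\cong W/N\oplus W.
\]
So there is no extension left to resolve. For strongly Gorenstein
modules we may take $W/N\cong N$, and the right side is visibly strongly
Gorenstein again.

This isomorphism, an instance of the dual of Schanuel's lemma, is not
new. Takahashi \cite[Lemma 3.1 and the proof of Proposition 3.2]{T} uses
it to show that certain syzygies are indecomposable. Dey and Takahashi
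\cite[Lemma 3.1(2)]{DT} apply the underlying exact sequence to summands
of syzygies of a resolving subcategory, which is closed under extensions
and summands by hypothesis. Our contribution is the observation that the
isomorphism and its dual suffice to prove the converse above. No result
from the cited papers is assumed below.

\section{Summands of strongly Gorenstein projective and injective
modules}

This section treats the projective and injective cases together.

\begin{defn}[\cite{BM}]
A module is \emph{strongly Gorenstein projective} (resp.,
\emph{injective}) if it is isomorphic to the kernel of the differential
of a constant complete projective (resp., injective) resolution.
\end{defn}

Let $\W$ be either the class of projective modules or the class of
injective modules. In this section, ``Gorenstein'' means Gorenstein
projective in the first case and Gorenstein injective in the second.
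Call a module $M$ \emph{orthogonal} if
\[
\Ext(M,V)=0=\Ext(V,M)\qquad\text{for all }V\in\W.
\]
In each case one of the two equalities is automatic. The members of $\W$
are orthogonal, and so are finite direct sums and direct summands of
orthogonal modules.

We begin with the usual restatement of the definitions by short exact
sequences (compare \cite[Proposition 2.9]{BM}).

\begin{prop}\label{prop:short}\mbox{}
\begin{enumerate}
\item A module $M$ is Gorenstein if and only if there are exact
sequences
\begin{equation}\label{eq:family}
0\to M_n\to W_n\to M_{n+1}\to0\qquad(n\in\Z)\tag{$*$}
\end{equation}
with $M_0\cong M$, all $W_n\in\W$, and all $M_n$ orthogonal.
\item A module $N$ is strongly Gorenstein if and only if it is
orthogonal and there is an exact sequence $0\to N\to W\to N\to0$ with
$W\in\W$.
\end{enumerate}
\end{prop}

\begin{proof}
An exact complex $\X$ with terms $W_n\in\W$ is a splice of sequences
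\eqref{eq:family}, with $M_n=\Ker d_n$, and a constant one is a splice
of copies of a single sequence. So it is enough to see that $\X$ is a
complete resolution exactly when all $M_n$ are orthogonal. Let $V\in\W$.

In the projective case, $\Hom(\X,V)$ is exact if and only if each map
$\Hom(W_n,V)\to\Hom(M_n,V)$ is onto, and the cokernel of this map is
$\Ext(M_{n+1},V)$. In the injective case, $\Hom(V,\X)$ is exact if and
only if each map $\Hom(V,W_n)\to\Hom(V,M_{n+1})$ is onto, and the
cokernel of this map is $\Ext(V,M_n)$.
\end{proof}

The next lemma consists of Takahashi's isomorphism and its dual.

\begin{lem}\label{lem:split}
Let $0\to N\hookrightarrow W\xrightarrow{\pi}N\to0$ be exact, with
$W\in\W$ and $N$ orthogonal. If $N=M\oplus M'$, then
\[
W/M\oplus W/M'\ \cong\ N\oplus W\ \cong\
\pi^{-1}(M)\oplus\pi^{-1}(M').
\]
\end{lem}

\begin{proof}
The submodules $M$ and $M'$ of $W$ have intersection $0$ and sum $N$.
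The submodules $\pi^{-1}(M)$ and $\pi^{-1}(M')$ have intersection $N$
and sum $W$. Hence the diagonal and difference maps give exact sequences
\begin{gather*}
0\to W\to W/M\oplus W/M'\to W/N\to0,\\
0\to N\to\pi^{-1}(M)\oplus\pi^{-1}(M')\to W\to0.
\end{gather*}
Both split, since $W/N\cong N$ and $\Ext(N,W)=0=\Ext(W,N)$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
The Gorenstein projective (resp., injective) modules are exactly the
direct summands of the strongly Gorenstein projective (resp.,
injective) modules.
\end{thm}

\begin{proof}
Let $\mathcal S$ be the class of modules isomorphic to direct summands
of strongly Gorenstein modules. We use Proposition \ref{prop:short}
throughout.

Let $M$ be Gorenstein. Form the direct sum (resp., product) of its
sequences \eqref{eq:family}. After reindexing the last term, we get an
exact sequence $0\to N\to W\to N\to0$ with $W\in\W$ and
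$N=\bigoplus M_n$ (resp., $N=\prod M_n$). The module $N$ is orthogonal,
because $\Ext(N,V)\cong\prod\Ext(M_n,V)$ (resp.,
$\Ext(V,N)\cong\prod\Ext(V,M_n)$). Thus $M\cong M_0$ lies in
$\mathcal S$.

Conversely, let $M\in\mathcal S$. Choose $N=M\oplus M'$, $W$, and $\pi$
as in Lemma \ref{lem:split}. The module $N\oplus W$ is strongly
Gorenstein: it is orthogonal, and the required sequence is the direct
sum of $0\to N\to W\to N\to0$ and the split sequence
$0\to W\to W\oplus W\to W\to0$. By the lemma, the end terms of the exact
sequences
\[
0\to M\to W\to W/M\to0
\quad\text{and}\quad
0\to\pi^{-1}(M')\to W\to M\to0
\]
therefore lie in $\mathcal S$. (The last map is $\pi$ followed by the
projection onto $M$.)

Every member of $\mathcal S$ thus has two such sequences. Start from
$M_0=M$, and repeat the first construction to get $M_1,M_2,\dots$ and
the second to get $M_{-1},M_{-2},\dots$. This gives sequences
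\eqref{eq:family} with all $W_n\in\W$ and all $M_n\in\mathcal S$.
Members of $\mathcal S$ are orthogonal, so $M$ is Gorenstein.
\end{proof}

The result of Holm that \cite{BM} takes as input is now a consequence.

\begin{cor}
The Gorenstein projective (resp., injective) modules are closed under
direct summands.
\end{cor}

\begin{proof}
The class $\mathcal S$ has this property by its definition.
\end{proof}

\begin{rem}
The proof of the converse uses no infinite sums or products. Each step
replaces the pair $(N,W)$ by $(N\oplus W,W^3)$, so the complete
resolution of $M$ that it produces consists of finite powers of the
single module $W$.
\end{rem}

An example shows why the construction passes from $N$ to $N\oplus W$.

\begin{exmp}
As in \cite[Example 2.13]{BM}, let $R=k[[x,y]]/(xy)$ with $k$ a field.
The endomorphism $f(a,b)=(xb,ya)$ of $W=R^2$ has kernel and image
$N=(x)\oplus(y)$, so it defines a constant exact complex $\X$.
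Transposing $f$ only exchanges $x$ and $y$. Hence
$\Hom(\X,V)\cong\Hom(\X,R)\otimes_RV$ is exact for projective $V$, and
$N$ is strongly Gorenstein projective. For $M=(x)\oplus0$ and
$M'=0\oplus(y)$ we find
\[
W/M\cong(y)\oplus R,\qquad W/M'\cong R\oplus(x),
\]
whose direct sum is indeed $N\oplus W$. But $W/M$ is not a summand of
$N$: after localization at the minimal prime $(x)$, these two modules
become vector spaces of dimensions $2$ and $1$.
\end{exmp}

\section{Summands of strongly Gorenstein flat modules}

This section proves the remaining assertion, by the summation argument
of \cite{BM}.

\begin{defn}[\cite{BM}]
A module is \emph{strongly Gorenstein flat} if it is isomorphic to the
kernel of the differential of a constant complete flat resolution.
\end{defn}

\begin{thm}\label{thm:flat}
Each Gorenstein flat module occurs as a direct summand of some strongly
Gorenstein flat module.
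\end{thm}

\begin{proof}
Let $\X$ be a complete flat resolution with $M\cong\Ker d_0$. Let $f$ be
the endomorphism of the flat module $F=\bigoplus X_n$ that restricts to
$d_n$ on $X_n$. Tensor products commute with direct sums, so for every
right module $I$ we have
\[
\Ker(1_I\otimes f)/\Img(1_I\otimes f)\ \cong\
\bigoplus_{n\in\Z}H^n(I\otimes_R\X).
\]
This vanishes for $I=R$ and for injective $I$. Hence $F$ and $f$ define
a constant complete flat resolution, and $M$ is a summand of
$\Ker f=\bigoplus\Ker d_n$.
\end{proof}

\begin{rem}
The theorem applies in particular to a flat module $F$, through the
complex $0\to F\xrightarrow{1}F\to0$. Its converse is not asserted in
\cite{BM} and is not proved here. It follows from later work of
\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}, by different
methods.
\end{rem}

\end{document}
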